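# Uniqueness of the monotone self-similar profile and of the critical advection in the generalized Constantin–Lax–Majda equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix $a\le1$. Huang, Qin, Wang and Wei showed that the generalized Constantin–Lax–Majda equation on the line has an odd self-similar blow-up profile $\Omega$ for which $-\Omega(x)/x$ is nonnegative and nonincreasing on $x>0$. We prove that, up to dilation, it has only one such profile. In particular their fixed-point map has exactly one fixed point, which was previously known for $a=0$ and $a=1$.

The profile and its similarity exponent $c_l(a)$ depend continuously on $a$. The exponent vanishes at exactly one parameter $a_c$, is positive for $a<a_c$, and is negative for $a>a_c$. This establishes the single transition from focusing to expanding blow-up that Lushnikov, Silantyev and Siegel found numerically, and the proof gives $a_c>0.677$. The argument uses two comparison principles and a weighted identity, and needs no computer assistance.

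## 1. Introduction

### 1.1 The gCLM equation and its monotone profiles

The generalized Constantin–Lax–Majda (gCLM) equation
$$
\omega_t+a\,u\,\omega_x=u_x\omega,\qquad u_x=H\omega,\qquad u(0,t)=0,\qquad x\in\mathbb R, \tag{1.1}
$$
retains two mechanisms of the three-dimensional Euler equations, stretching and advection. The parameter $a$ sets their relative strength, and $H$ is the Hilbert transform with kernel $1/(\pi(x-y))$. The family was introduced in [3]. It contains the Constantin–Lax–Majda model ($a=0$) [1], the De Gregorio model ($a=1$) [2], and the differentiated Córdoba–Córdoba–Fontelos equation ($a=-1$) [4].

The function $(T-t)^{-1}\Omega\big(x/(T-t)^{c_l}\big)$ solves (1.1) when
$$
\Omega+(c_lx+aU)\Omega'=\Omega\,H\Omega,\qquad U'=H\Omega,\qquad U(0)=0. \tag{1.2}
$$
The blow-up is *focusing* if $c_l>0$ and *expanding* if $c_l<0$. Scaling does not determine $c_l$; it is a nonlinear eigenvalue. Every dilation $\Omega(\varrho x)$ of a solution is a solution with the same $c_l$.

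We call an odd solution *monotone* if $f=-\Omega/x$ is nonnegative and nonincreasing on $x>0$. Definition 2.1 adds the regularity we require.

### 1.2 Existence and the uniqueness question

Profiles were first constructed, and shown to be stable, at or near the values $a=0,\frac12,1$ [11–14]. Lushnikov, Silantyev and Siegel [6] computed a branch of profiles and saw $c_l$ change sign once, at $a_c\approx0.6890665$.

Huang, Qin, Wang and Wei [5] proved that a monotone profile exists for every $a\le1$. They obtain it from Schauder's theorem, as a fixed point of a map $\mathbf R_a$ on a set $\mathbb D$. They prove uniqueness for $a=0$ and $a=1$ and leave it open otherwise. Their Conjecture 3.12 concerns continuous and monotone dependence on $a$, and they explain that it would imply the existence of $a_c$.

Later work has had to allow for several fixed points.

- Xu [7] determines the essential spectra of the linearization one profile at a time, and lists uniqueness and continuous selection as open.
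- Huang and Li [8] show that these profiles attract suitable smooth compactly supported data, by a finite-codimensional stability argument.
- Hou, Qin and Song [9] prove that every fixed point is focusing for $0<a\le0.6702\ldots$. They also prove that some parameter between this value and $0.7341\ldots$ carries a profile with $c_l=0$.

These results do not exclude several exponents at one value of $a$, or several transitions.

### 1.3 Goal of this paper

We exclude both possibilities.

> **Main result (overview).** For every $a\le1$, equation (1.2) has exactly one monotone solution $(\Omega,c_l)$ up to dilation. The normalized profile and the exponent $c_l(a)$ are continuous in $a$. There is a number $a_c\in(0.677,\,0.7342)$ such that $c_l(a)>0$ for $a<a_c$, $c_l(a_c)=0$, and $c_l(a)<0$ for $a_c<a\le1$.

The precise statement is Theorem 7.1. Some shape condition is needed. At $a=1$ there are infinitely many sign-changing profiles [15], and at $a=-1$ several smooth profiles with different exponents have been found numerically [16].

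In the variable $\log x$, a profile is a traveling front with normalized speed $\kappa=c_l/H\Omega(0)$. This suggests the sliding method of Berestycki and Nirenberg [17], which is standard for nonlocal fronts with a positive kernel [18]. The kernel of $H$ changes sign, however, so ordering two profiles pointwise gives no information. We find two other orders that the profile equation respects, and we cover the remaining cases by an integral identity.

### 1.4 Logical layers

Put
$$
\kappa_*(a)=\frac{(2a-1)(1-a)}{2a+1}\qquad(0\le a\le1). \tag{1.3}
$$

**(I) Shape.** Section 2 shows that $f$ is automatically convex in $x^2$. The proof is a positive-eigenfunction argument of Krein–Rutman type.

**(II) Negative advection.** For $a<0$, Section 3 slides in the pointwise order of the normalized velocities $U/(xH\Omega(0))$.

**(III) Fast profiles.** For $a\ge0$, Section 4 shows that two profiles with $\kappa>\max(0,\kappa_*)$ coincide. It pairs their difference with its Hilbert transform against a singular weight. Weights of this kind come from the stability analyses [12, 13]. Here the pairing is applied to two arbitrary profiles, with no smallness assumption.

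**(IV) Slow profiles.** For $a>\frac12$ and $\kappa\le\kappa_*$, Sections 5 and 6 slide in the order of the logarithmic slopes $-xf'/f$. This is the likelihood-ratio order familiar from total positivity [19]. Our kernel is not totally positive, and Lemma 5.1 supplies a substitute. This comparison principle also applies across different values of $a$, which gives the uniqueness of $a_c$.

## 2. Setting and shape of the profiles

### 2.1 Shapes and the velocity quotient

**Definition 2.1.** A *shape* is an even, continuous, integrable function $f\ge0$ with $f(0)>0$ that is nonincreasing on $[0,\infty)$ and smooth on $\{f>0\}=(-L,L)$, where $0<L\le\infty$. It is *convex* if it is a convex function of $s=x^2$. Two shapes are *equivalent* if $f_1=c\,f_2(\varrho\,\cdot)$ for some $c,\varrho>0$.

A *monotone profile* is a pair $(\Omega,c_l)$ such that $\Omega=-xf$ for a shape $f$, the function $H\Omega$ is bounded and continuous, and (1.2) holds on $(-L,L)$.

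We work on $x>0$. Let
$$
\lambda(t)=\frac12\log\Big|\frac{1+t}{1-t}\Big|,\qquad k(t)=t\lambda(t).
$$
The kernel $k$ increases from $0$ to $\infty$ on $(0,1)$, with $k(t)\sim t^2$ at zero. On $(1,\infty)$ it exceeds $1$ and tends to $1$. For a shape $f$ set
$$
G(x)=\frac2\pi\int_0^\infty f(r)\,k(r/x)\,dr,\qquad b=G(0)=\frac2\pi\int_0^\infty f,\qquad Y=b-G,\qquad Z=xY', \tag{2.1}
$$
$$
P=-\frac{df}{ds},\qquad p=-\frac{xf'}{f}.
$$
A hat denotes division by $b$. If $\Omega=-xf$, then $U=xG$ and
$$
H\Omega=b-Y-Z,\qquad Y+Z=xHf,\qquad Z(x)=\frac{2x}\pi\,\mathrm{p.v.}\!\int_0^\infty f(xt)\Big(k(t)+\frac{t^2}{1-t^2}\Big)dt. \tag{2.2}
$$
For a convex shape with $L<\infty$ we have $P/f\ge(L^2-s)^{-1}$, so $p\to\infty$ at $L$. We then put $p=\infty$ on $[L,\infty)$.

**Lemma 2.2 (the velocity quotient).** Let $f$ be a shape.

1. $G$ decreases strictly from $b$ to $0$, and $dY/ds=\mathcal KP$, where
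$$
\mathcal KQ(x)=\frac4\pi\int_0^\infty Q(r)\,j(x^2/r^2)\,dr,\qquad j(\sigma)\ge\tfrac13\min(1,\sigma^{-2}).
$$
Moreover $\mathcal KP(0)=\frac2{3\pi}\int_0^\infty(f(0)-f(r))\,r^{-2}dr$.
2. $\mathcal K$ maps nonnegative nonincreasing functions to nonincreasing functions.
3. If $f$ is convex, then $G\in C^1$ and
$$
Z\le2Y,\qquad Z\le4G,\qquad xZ'\le2Z,
$$
the last inequality on $(0,L)$. Also $x^2\hat G\to m:=\int x^2f\big/\!\int f\in(0,\infty]$ as $x\to\infty$. If $m<\infty$, then $x^2\hat Z\to2m$.

The preservation of monotonicity and convexity is due to [5, Lemma 3.4]. Appendix A proves the whole lemma.

### 2.2 The first-order form of the equation

For a monotone profile put
$$
\kappa=\frac{c_l}b,\qquad\tilde c=c_l+ab,\qquad g=c_l+aG=\tilde c-aY.
$$

**Lemma 2.3 (first-order form).** Let $a\le1$. A monotone profile satisfies $b=1+\tilde c$, $g>0$ on $[0,L)$, and
$$
g\,p=(1-a)Y+Z\qquad\text{on }(0,L). \tag{2.3}
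$$
We have $L<\infty$ if and only if $c_l<0$. In that case $a>0$ and $g(L)=0$.

*Proof.* Dividing (1.2) by $\Omega$ gives $1+g(1-p)=b-Y-Z$. Letting $x\to0$ gives $b=1+\tilde c$, and (2.3) follows. Its right side is positive, so $g,p>0$ on $(0,L)$. Near zero $Z\ge cx^2$ and $p=O(x^2)$, so $g(0)>0$.

If $L<\infty$, then $p$ is unbounded near $L$, which forces $g(L)=0$. Hence $a>0$ and $c_l=-aG(L)<0$. If $L=\infty$, then $c_l=\lim g\ge0$. $\square$

Thus $\kappa+a>0$ and
$$
b=\frac1{1-a-\kappa},\qquad c_l=\frac\kappa{1-a-\kappa}. \tag{2.4}
$$
Dividing (2.3) by $b$, we obtain
$$
(\kappa+a\hat G)\,p=(1-a)(1-\hat G)+\hat Z. \tag{2.5}
$$
This equation is invariant under equivalence of shapes, and it determines $\kappa$ from the shape. By (2.4), two monotone profiles at the same $a$ with equivalent shapes have the same $b$ and $c_l$, so they differ by a dilation. It therefore suffices to prove that shapes are equivalent.

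### 2.3 Monotonicity implies convexity

**Proposition 2.4 (automatic convexity).** For $a\le1$, the shape of every monotone profile is convex.

*Proof.* Put $V=f/g$ on $(0,L)$ and $V=0$ on $[L,\infty)$. By (2.3),
$$
xV'/V=-(1-a)(Y+Z)/g\le0,
$$
so $V$ is nonincreasing. Equation (2.3) also says that
$$
P=V\,\mathcal BP,\qquad\mathcal BQ:=\mathcal KQ+\frac{1-a}{2s}\int_0^s\mathcal KQ\,ds'.
$$
The operator $\mathcal B$ is positive and preserves nonincreasing functions.

On $(0,L)$ we have $\mathcal BP=gp/(2s)\le C/(1+s)$, because $Y$ and $Z$ are bounded. Conversely, if $Q\ge0$ is not almost everywhere zero, then $\mathcal KQ\ge c(1+s)^{-2}$, and hence $\mathcal BQ\ge c/(1+s)$ on $(0,L)$. For $a<1$ this comes from the integral term. For $a=1$ it holds because $c_l=-1$, so that $L<\infty$. In particular $P$ is bounded below near zero.

Let $P_*(x)=\inf_{(0,x]}P$. This is the largest nonincreasing minorant of $P$, and it is not zero. The function $V\mathcal BP_*$ is a nonincreasing minorant of $V\mathcal BP=P$, so $V\mathcal BP_*\le P_*$. The number $c_*=\sup_{(0,L)}\mathcal BP/\mathcal BP_*$ is finite, and
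$$
P\le c_*V\mathcal BP_*\le c_*P_*.
$$
If $c_*P_*-P$ were not almost everywhere zero, we would have $\mathcal B(c_*P_*-P)\ge c/(1+s)\ge c'\mathcal BP_*$ on $(0,L)$. This contradicts the definition of $c_*$. So $P=c_*P_*$ is nonincreasing. $\square$

### 2.4 The range of the speed

The identity below is the formula of [5, Theorem 4.3], with $\mu=2\zeta$.

**Lemma 2.5 (speed identity).** Every monotone profile with $a\le1$ satisfies $xf=O(x^{-\epsilon})$ at infinity for some $\epsilon>0$, and
$$
\kappa=\tfrac12-a+a\zeta,\qquad0<\zeta\le\tfrac13. \tag{2.6}
$$
If $L=\infty$, then $p\to(1-a)/\kappa=1+1/c_l\in(1,\infty]$.

*Proof.* If $L=\infty$, then $a<1$ and $Z\le4G\to0$. So (2.5) gives the limit of $p$, and the decay follows.

Let $\langle\cdot\rangle$ denote the average over $(0,\infty)$ with respect to $f\,dx$. Since $H(xf)=xHf-b$ and $H$ is antisymmetric, (2.2) gives $\langle Y+Z\rangle=b/2$. By (2.3),
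$$
(xfg)'=f\big(\tilde c-Y-(1+a)Z\big).
$$
Integration gives $\tilde c=b/2+a\langle Z\rangle$, which is (2.6) with $\zeta=\langle\hat Z\rangle$. Finally, $Z\le2Y$ gives $3\langle Z\rangle\le2\langle Y+Z\rangle=b$. $\square$

In particular,
$$
\kappa>0\quad(a\le\tfrac12),\qquad\kappa\le\tfrac12-\tfrac23a\quad(0\le a\le1),\qquad\kappa+a\le\tfrac56\quad(a\le1). \tag{2.7}
$$

### 2.5 The facts imported from Huang–Qin–Wang–Wei

The set $\mathbb D$ of [5] consists of the even continuous functions $f$ that are nonincreasing on $x>0$, convex in $x^2$, and satisfy $(1-x^2)_+\le f\le1$ and $f'_-(\frac12)\le-(3\cdot2^{20}\sqrt2)^{-1}$. For $f\in\mathbb D$ put
$$
Y(x)=\frac2\pi\int_0^\infty f(r)\big(1-k(r/x)\big)dr,\qquad c(f)=\frac2\pi\int_0^\infty\frac{1-f(r)}{r^2}dr,\qquad w=\frac{2Y}{(1-a/3)\,c(f)}.
$$
Their map is
$$
\mathbf R_a(f)(x)=(1-aw)^{1/a}\exp\Big(-(1-a)\int_0^x\frac{w}{1-aw}\frac{dr}r\Big) \tag{2.8}
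$$
where $aw(x)<1$, and $\mathbf R_a(f)(x)=0$ elsewhere. For $a=0$ the first factor is $e^{-w}$. We use the following results of [5].

- **(H1)** The set $\mathbb D$ is compact for the norm $\|(1+|x|)^{-1/2}f\|_\infty$ (Lemma 3.10). For every $a\le1$, the map $\mathbf R_a$ has a fixed point in $\mathbb D$ (Theorem 3.11).
- **(H2)** Every fixed point is a shape with $f(0)=P(0)=1$, and a positive multiple of $-xf$ is a monotone profile, for which $w=Y/\tilde c$ (Proposition 3.1, Lemmas 4.1–4.2, Theorem 4.12).
- **(H3)** For $a>\overline a:=64/(176-9\pi^2)=0.7341\ldots$ there is a fixed point with $c_l<0$ (Theorem 2.1).

## 3. Negative advection: sliding the velocity

In this section $a=-\alpha<0$. By (2.6), $\kappa\ge\frac12+\frac23\alpha$. Hence $L=\infty$, and $\gamma:=(1-a)/\kappa-1$ lies in $(0,1)$.

Equation (2.5) gives $p=1+\gamma+O(G)$ at infinity, and Lemma 2.5 gives $G=O(x^{-\epsilon})$. Therefore $f\asymp x^{-1-\gamma}$ and $G\asymp x^{-\gamma}$ at infinity. Together with Lemma 2.2, this yields
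$$
\frac{1-\hat G}{\hat G}\asymp\min(x^2,x^\gamma),\qquad|x\hat G'|\le6\,\hat G(1-\hat G)\qquad(x>0). \tag{3.1}
$$
Put
$$
w=\frac Y{\tilde c}=\frac{1-\hat G}{\kappa+a},\qquad h=1+\alpha w,\qquad I(x)=\int_0^xf.
$$
Integrating (2.3), we find
$$
f=f(0)\,h^{-1/\alpha}\exp\Big(-(1+\alpha)\int_0^x\frac wh\,\frac{dr}r\Big). \tag{3.2}
$$

### 3.1 A positive kernel

**Lemma 3.1 (amplitude bound).** For all $x>0$, $\;xf(x)\,h(x)<(1+\alpha)I(x)$.

*Proof.* Let $xf$ attain its maximum at $x_0$, and put $F(t)=f(x_0t)/f(x_0)$. Then $p(x_0)=1$, so (2.3) and (2.2) give
$$
\tilde c=x_0Hf(x_0)=\frac2\pi\,x_0f(x_0)\int_0^\infty\lambda(t)\,(-F'(t))\,dt.
$$
For $t<1$, convexity gives $-F'\ge t$, and $\int_0^1t\lambda\,dt=\frac12$. For $t>1$, maximality gives $F\le1/t$, so
$$
\int_1^\infty\lambda\,(-F')\,dt=\int_1^\infty\frac{1-F}{t^2-1}\,dt\ge\log2.
$$
Since $\frac12+\log2>1$, we conclude that $xf<\frac\pi2\tilde c$ everywhere.

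The properties of $k$ give $Y\le\frac2\pi I$. Hence $xfw<I$. Adding $\alpha$ times this inequality to $xf\le I$ proves the lemma. $\square$

For $x,r>0$ define
$$
K_x(r)=k(r/x)-\hat G(x),\qquad\Phi_x(r)=\int_r^\infty K_xf=-\int_0^rK_xf,
$$
$$
M_x(r)=\frac{1+\alpha}{h(r)}\,\Phi_x(r)+rf(r)K_x(r).
$$

**Lemma 3.2 (positivity).** Both $\Phi_x$ and $M_x$ are positive. For each compact $J\subset(0,\infty)$ there is $c>0$ such that
$$
M_x(r)\ge c\,\hat G(x)\big(1-\hat G(x)\big)\qquad(r\in J,\ x>0).
$$

*Proof.* The function $K_x$ increases on $(0,x)$ and is positive on $(x,\infty)$. So it changes sign once, and $\Phi_x>0$. Thus $M_x(r)>0$ when $K_x(r)\ge0$.

If $K_x(r)<0$, then $K_x\le K_x(r)$ on $(0,r)$. Hence $\Phi_x(r)\ge|K_x(r)|\,I(r)$, and Lemma 3.1 gives
$$
M_x(r)\ge|K_x(r)|\Big(\frac{(1+\alpha)I(r)}{h(r)}-rf(r)\Big)>0. \tag{3.3}
$$

Now let $r\in J$. For small $x$ we have $K_x(r)\ge1-\hat G(x)$. For large $x$ we have $K_x(r)\le Cx^{-2}-\hat G(x)\le-\frac12\hat G(x)$, and (3.3) applies. For $x$ in a compact subset of $(0,\infty)$, the bound follows from positivity and lower semicontinuity. $\square$

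### 3.2 The sliding argument

**Proposition 3.3 (uniqueness for $a<0$).** Two monotone profiles with the same $a<0$ have equivalent shapes.

*Proof.* Label them so that $\kappa_1\ge\kappa_2$. Then $\gamma_1\le\gamma_2$. By (3.1), the inequality $\hat G_1\ge\hat G_2(\varrho\,\cdot)$ holds for large $\varrho$, and it fails for small $\varrho$. Dilate the second profile so that the least admissible $\varrho$ is $1$. Then $\hat G_1\ge\hat G_2$, and hence $w_1\le w_2$.

Put $\psi=\alpha^{-1}\log(h_2/h_1)\ge0$. By (3.2), $f_1=c_0f_2Ee^\psi$, where $c_0>0$, $E(0)=1$, and
$$
\frac{rE'}{E}=(1+\alpha)\frac{e^{\alpha\psi}-1}{\alpha h_2}=(1+\alpha)\frac{1-e^{-\alpha\psi}}{\alpha h_1}\ge0. \tag{3.4}
$$

Suppose first that $\alpha\ge1$, and form $K_x,\Phi_x,M_x$ from $f_2$. Since $(e^{\alpha\psi}-1)/\alpha\ge e^\psi-1$, integration by parts and (3.4) give
$$
\begin{aligned}
\big(\hat G_1-\hat G_2\big)(x)\int_0^\infty f_1=\int_0^\infty K_xf_1
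&=c_0\int_0^\infty\Big(\Phi_xE'+K_xf_2E\,(e^\psi-1)\Big)dr\\
&\ge c_0\int_0^\infty M_x\,E\,(e^\psi-1)\,\frac{dr}r.
\end{aligned}
$$
The boundary term at infinity vanishes, because $c_0\Phi_x(r)E(r)\le\int_r^\infty K_xf_1$ for $r>x$.

If $\alpha<1$, form $K_x,\Phi_x,M_x$ from $f_1$ instead. Now $(1-e^{-\alpha\psi})/\alpha\ge1-e^{-\psi}$, and the same computation gives
$$
\big(\hat G_1-\hat G_2\big)(x)\int_0^\infty f_2=-\int_0^\infty K_xf_2\ge\frac1{c_0}\int_0^\infty M_x\,\frac{1-e^{-\psi}}{E}\,\frac{dr}r.
$$

Assume $\psi\not\equiv0$. In either case Lemma 3.2 yields $\hat G_1-\hat G_2\ge c\,\hat G_i(1-\hat G_i)$ for one index $i\in\{1,2\}$. By the second estimate in (3.1), the order $\hat G_1\ge\hat G_2$ then survives every sufficiently small dilation of $\hat G_i$. This contradicts the minimality of $\varrho=1$. So $\psi\equiv0$, $E\equiv1$, and $f_1=c_0f_2$. $\square$

## 4. Fast profiles: a weighted identity

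**Proposition 4.1 (uniqueness of fast profiles).** Let $0\le a<1$. Two monotone profiles with $\kappa_1,\kappa_2>\max(0,\kappa_*(a))$ have equivalent shapes.

*Proof.* Pass to equivalent shapes with $f_i(0)=1$ and $(\kappa_i+a)b_i=1$. They satisfy (2.3) with $g_i=1-aY_i$. Each $g_i$ is bounded below by a positive constant, and $Y_i\le1/(\kappa_i+a)$. The inequality $\kappa_i>\kappa_*(a)$ is the same as $(1+2a)(\kappa_i+a)>4a-1$. Hence
$$
1+2a+(1-4a)Y_i\ge0. \tag{4.1}
$$

**Step A (the identity).** Let $\varphi=f_2-f_1$ and $\xi=Y_2-Y_1$, so that $xH\varphi=(x\xi)'$. The function $\varphi/x$ is odd and belongs to $L^1\cap L^2$, so $H(\varphi/x)=(H\varphi)/x$. Antisymmetry of $H$ now shows that $\int_{\mathbb R}\varphi\,H\varphi\,dx/x$ equals its own negative. The integrand is even, and therefore
$$
\int_0^\infty\varphi\,(x\xi)'\,\frac{dx}{x^2}=0. \tag{4.2}
$$

**Step B (interpolation).** For $0\le t\le1$ put $Y=Y_1+t\xi$, $Z=xY'$, $g=1-aY$, and
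$$
f(x)=\exp\Big(-\int_0^x\frac{(1-a)Y+Z}{g}\,\frac{dr}r\Big).
$$
This path joins $f_1$ to $f_2$. Along it $0<f\le1$, and $g$ stays bounded below. The linear inequalities $Y,Z\ge0$, $xZ'\le2Z$ and (4.1) are preserved.

Let $d\theta=dx/(xg)$, let a dot denote $d/d\theta$, and set
$$
\psi=\frac\xi g,\qquad\eta=\int_0^x\psi\,d\theta,\qquad v=g-aZ,\qquad W=\frac{fg}x.
$$
Direct differentiation gives
$$
\partial_tf=-f\big(\psi+(1-a)\eta\big),\qquad(x\xi)'=\dot\psi+v\psi,\qquad\dot W=-DW,
$$
where $D=g+(1-a)Y+(1+a)Z$. So (4.2) becomes
$$
\int_0^1J_t\,dt=0,\qquad J_t:=\int W\big(\psi+(1-a)\eta\big)\big(\dot\psi+v\psi\big)\,d\theta. \tag{4.3}
$$
Near zero, $\psi$, $\eta$ and $(x\xi)'$ are $O(x^2)$. At infinity, $\psi$ and $(x\xi)'$ are bounded and $\eta=O(\log x)$. Since $W\le1/x$, these bounds justify Fubini's theorem and remove all boundary terms below.

**Step C (sign).** Put $E=D+v=2g+(1-a)Y+Z$. Integrating by parts, with $\dot\eta=\psi$, we get
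$$
\begin{aligned}
J_t&=\int W\Big[\big(\tfrac12D+v-1+a\big)\psi^2+(1-a)E\,\eta\psi\Big]d\theta\\
&=\frac12\int W\Big[\big(1+2a+(1-4a)Y+(1-a)Z\big)\psi^2+(1-a)\big(DE-\dot E\big)\eta^2\Big]d\theta.
\end{aligned}
$$
The coefficient of $\psi^2$ is nonnegative by (4.1). Moreover,
$$
\dot E=g\big((1-3a)Z+xZ'\big)\le3(1-a)gZ,\qquad DE\ge2g^2+(3+2a)gZ.
$$
Hence $J_t\ge(1-a)\int Wg^2\eta^2\,d\theta$. If $\xi\not\equiv0$, this is positive for every $t$, contrary to (4.3). So $Y_1=Y_2$, and then $f_1=f_2$. $\square$

## 5. Slow profiles: the kernel estimate

Fix $a$, $\kappa$ and a number $p>0$. By (2.1) and (2.2), every shape satisfies
$$
(1-a)Y(x)+Z(x)-p\,\big(\kappa b+aG(x)\big)=\frac{2x}\pi\,\mathrm{p.v.}\!\int_0^\infty\ell(t)f(xt)\,dt \tag{5.1}
$$
for $0<x<L$, where
$$
\ell(t)=A+\frac{t^2}{1-t^2}-B\,k(t),\qquad A=1-a-p\kappa,\qquad B=a(p-1). \tag{5.2}
$$
The kernel $\ell$ can change sign three times. The next lemma shows that its partial integrals against a suitable shape nevertheless keep one sign.

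**Lemma 5.1 (positivity of partial integrals).** Assume
$$
\tfrac12\le a\le1,\qquad-a<\kappa\le\min\big(\kappa_*(a),\tfrac12-\tfrac23a\big),\qquad A\ge0.
$$
Let $F$ be a convex shape with $F(1)=1$, $F'(1)=-p$, and $F(t)\le t^{-p}$ on $(0,1)$. If $\mathrm{p.v.}\!\int_0^\infty\ell F\ge0$, then
$$
\Phi(r):=\mathrm{p.v.}\!\int_0^r\ell F>0\qquad\text{whenever }r>0,\ r\ne1,\ F(r)>0.
$$

*Proof.* **Step A (sign pattern).** Since $A-1-B=-p(\kappa+a)$, we have
$$
\ell(t)=A+\sum_{n\ge1}\Big(1-\frac B{2n-1}\Big)t^{2n}\qquad(t<1),
$$
$$
\ell(t)=-p(\kappa+a)-\sum_{n\ge1}\Big(1+\frac B{2n+1}\Big)t^{-2n}\qquad(t>1).
$$
As $B>-1$, the kernel is negative on $(1,\infty)$. This proves the claim for $r>1$. If $\ell\ge0$ on $(0,1)$, the claim for $r<1$ is also clear.

Otherwise $B>1$. The coefficients of the first series with $n\ge1$ change sign once, so on $(0,1)$ the function $\ell$ first decreases and then increases to $+\infty$. Let $r_0$ be its largest zero in $(0,1)$. On $(0,r_0)$ the kernel is first nonnegative and then negative, and on $(r_0,1)$ it is positive. It therefore suffices to prove $\Phi(r_0)>0$.

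Let $\Psi(r)=\int_0^r\ell$. If $\Psi(r_0)\ge0$, then $\Psi>0$ on $(0,r_0)$, and
$$
\Phi(r_0)=F(r_0)\Psi(r_0)+\int_0^{r_0}\Psi\,(-F')>0.
$$
From now on assume $\Psi(r_0)<0$. Put $\sigma=r_0^2$ and $\delta=1-\sigma$.

**Step B ($B\delta<1$ and $\delta<\frac12$).** We have $\int_0^{r_0}t\,\ell'\,dt=-\Psi(r_0)>0$, that is,
$$
B\sum_{n\ge1}\frac{2n}{4n^2-1}\sigma^n<\sum_{n\ge1}\frac{2n}{2n+1}\sigma^n.
$$
Multiply by $\delta$ and write $e_n=\sigma^n/(4n^2-1)$. The right side becomes $2\sum e_n$, so
$$
B\delta<\frac{\sum e_n}{\sum ne_n}\le\frac{e_1+e_2}{e_1+2e_2}=\frac{5+\sigma}{5+2\sigma}<1. \tag{5.3}
$$

Suppose that $\sigma\le\frac12$. Then (5.3) gives $B<\frac{11}6$, and so
$$
\frac{\Psi(r_0)}{r_0}=A+\sum_{n\ge1}\frac{2n-1-B}{4n^2-1}\sigma^n\ge A-\frac5{18}\sigma+\frac7{90}\sigma^2\ge A-\frac{43}{360}.
$$
Also $2<p=1+B/a<1+\frac{11}{6a}$. If $a\le\frac23$, then $\kappa\le\kappa_*$ gives
$$
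A\ge(1-a)\Big(1-\frac{6a+11}{2a+1}\cdot\frac{2a-1}{6a}\Big)\ge\frac13\Big(1-7\cdot\frac1{12}\Big)=\frac5{36}.
$$
If $a\ge\frac23$, then $2<p<\frac{15}4$, and $\kappa\le\frac12-\frac23a$ gives
$$
A\ge1-a-p\Big(\frac12-\frac23a\Big)\ge\min\Big(\frac a3,\ \frac32a-\frac78\Big)\ge\frac18.
$$
In both cases $A>\frac{43}{360}$, contradicting $\Psi(r_0)<0$. Hence $\delta<\frac12$.

**Step C (pairing the two sides of $t=1$).** Write
$$
\frac{\ell(t)}t=\frac1{1-t^2}+\frac B2\log|1-t^2|+\Big[\frac At-\frac1{1+t}-B\log(1+t)\Big].
$$
The bracket is decreasing, because $A\ge0$ and $B>1$. Put $\vartheta=B\delta/2$, which is less than $\frac12$. Subtracting the identity $\ell(r_0)/r_0=0$, we obtain
$$
\frac{\delta\,\ell(t)}t\le\pm\frac1\epsilon-1+\vartheta\log\epsilon\qquad\text{for }t^2=1\mp\delta\epsilon,\quad0<\epsilon<1. \tag{5.4}
$$
The right side is positive for the upper sign and negative for the lower sign.

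Next put
$$
\beta=\frac{p\delta}2=\frac\delta2+\frac\vartheta a<\frac14+2\vartheta<\frac54.
$$
For $t^2=1+\delta\epsilon$, convexity gives $F\ge1-\beta\epsilon$. For $t^2=1-\delta\epsilon$, the binomial series has positive coefficients, so
$$
F\le(1-\delta\epsilon)^{-p/2}\le1+\beta\epsilon+\Delta\epsilon^2,\qquad\Delta:=(1-\delta)^{-p/2}-1-\beta.
$$
Since $\delta<\frac12$, we have $\Delta\le4^\beta-1-\beta<4^{5/4}-\frac94<\frac72$.

Discard the negative contribution of $t^2>1+\delta$, and use $t\,dt=\frac12\delta\,|d\epsilon|$ on the rest. The singular terms $\pm1/\epsilon$ cancel, and
$$
\begin{aligned}
2\,\mathrm{p.v.}\!\int_{r_0}^\infty\ell F
&\le\int_0^1\Big[2\beta-2+2\vartheta\log\epsilon+\Delta\big(\epsilon-\epsilon^2+\vartheta\epsilon^2\log\epsilon\big)\Big]d\epsilon\\
&=2\beta-2-2\vartheta+\Delta\Big(\frac16-\frac\vartheta9\Big)<-\frac{11}{12}+\frac{29}{18}\vartheta<0.
\end{aligned}
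$$
The integral over $(0,\infty)$ is nonnegative, so $\Phi(r_0)>0$. $\square$

## 6. The comparison principle for slow profiles

We call a convex shape a *subsolution* for $(a,\kappa)$ if
$$
(\kappa+a\hat G)\,p\le(1-a)(1-\hat G)+\hat Z\qquad\text{on }(0,L). \tag{6.1}
$$
It is *strict* if the inequality is strict somewhere. The shape of a monotone profile with parameters $a_1\ge a$ and $\kappa_1\ge\kappa$ is a subsolution for $(a,\kappa)$. It is strict unless $(a_1,\kappa_1)=(a,\kappa)$.

**Proposition 6.1 (comparison principle).** Let $f_2$ be the shape of a monotone profile with $\frac12<a\le1$ and $\kappa\le\kappa_*(a)$. Then every subsolution $f_1$ for $(a,\kappa)$ is equivalent to $f_2$. In particular there is no strict subsolution.

*Proof.* **Step A (normalized slopes).** If $\kappa<0$, put $\Theta(p)=p$. If $\kappa\ge0$, put $\Theta(p)=p/(1-a-\kappa p)$. Define
$$
q_i(x)=\Theta(p_i(x))/x^2.
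$$

We check that this makes sense when $\kappa\ge0$. Then $a\le\frac34$ by (2.7). The functions $p_i$ are locally bounded by (6.1), so $L_1=L_2=\infty$. If $\kappa>0$, then $a<\frac34$, and $\kappa\le\kappa_*$ gives
$$
\frac{(1-a)(\kappa+a)}\kappa\ge\frac{4a-1}{2a-1}>4.
$$
So for all $\kappa\ge0$, the bound $Z\le4G$ gives
$$
S_i:=(1-a)(\kappa+a)\hat G_i-\kappa\hat Z_i\ge c\,\hat G_i.
$$
Now (6.1) implies $1-a-\kappa p_i\ge S_i/(\kappa+a\hat G_i)>0$ and
$$
\Theta(p_i)\le\frac{(1-a)(1-\hat G_i)+\hat Z_i}{S_i},
$$
with equality for $i=2$. Since $p_2\to(1-a)/\kappa>4$, the moment $m_2$ is finite. With $c_1=(1-a)(\kappa+a)-2\kappa>0$, Lemma 2.2(3) yields
$$
\lim_{x\to\infty}q_2=\frac{1-a}{c_1m_2},\qquad\limsup_{x\to\infty}q_1\le\frac{1-a}{c_1m_1}. \tag{6.2}
$$
The second bound is read as zero if $m_1=\infty$.

For either sign of $\kappa$, each $q_i$ is a continuous map from $[0,\infty)$ to $(0,\infty]$, and $1-a-\kappa p_2\ge0$ on $(0,L_2)$. Letting $x\to0$ in (6.1) gives
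$$
q_i(0)\le\Theta'(0)\,\frac{3-a}{\kappa+a}\cdot\frac{\mathcal KP_i(0)}{b_i},\qquad\text{with equality for }i=2. \tag{6.3}
$$

**Step B (sliding).** The inequality $p_1\le p_2(\varrho\,\cdot)$ is equivalent to $q_1\le\varrho^2q_2(\varrho\,\cdot)$. The function $q_2$ is bounded below by a positive constant. If $\kappa\ge0$, then $q_1$ is bounded. If $\kappa<0$, only the points $x<L_2/\varrho$ matter. So the inequality holds for all large $\varrho$. It fails near the origin for small $\varrho$.

Let $\varrho_*>0$ be the least number such that the inequality holds for every $\varrho\ge\varrho_*$. Pass to equivalent shapes with $\varrho_*=1$ and $f_1(0)=f_2(0)=1$. Then
$$
p_1(x')\le p_2(x)\qquad\text{whenever }x'\le x. \tag{6.4}
$$
Thus $L_2\le L_1$, and $\chi=f_2/f_1$ is nonincreasing on $[0,L_1)$. Suppose that $\chi$ is not constant. We show that $q_1$ and $q_2$ do not touch anywhere.

**Step C (no interior contact).** Suppose $p_1(x)=p_2(x)=:p$ for some $x\in(0,L_2)$. Form $\ell$ from $(a,\kappa,p)$, and let $F(t)=f_1(xt)/f_1(x)$.

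By (6.4), $p_1\le p$ on $(0,x)$, so $F\le t^{-p}$ on $(0,1)$. By (5.1) and (6.1), $\mathrm{p.v.}\!\int\ell F\ge0$. Step A gives $A\ge0$, and (2.7) gives the remaining bound on $\kappa$. Hence Lemma 5.1 applies.

The equation for $f_2$ at $x$, followed by integration by parts, now gives
$$
0=\mathrm{p.v.}\!\int_0^{L_1/x}\ell(t)F(t)\chi(xt)\,dt=\chi(L_1^-)\,\mathrm{p.v.}\!\int_0^\infty\ell F+\int_0^{L_1/x}\Phi(r)\,d\big(-\chi(xr)\big)>0.
$$
Here $\chi(xr)$ is smooth near $r=1$, where $\Phi$ has only a logarithmic singularity. This contradiction shows that $q_1<q_2$ on $(0,L_2)$.

**Step D (no contact at the ends).** We have $f_2\le f_1$ and $f_2\ne f_1$. So $b_2<b_1$, and $\mathcal KP_2(0)>\mathcal KP_1(0)$ by Lemma 2.2(1). Then (6.3) gives $q_1(0)<q_2(0)$.

Since $\chi$ is nonincreasing and not constant, Chebyshev's integral inequality applies. A strictly increasing function on $(0,L_1)$ has a strictly smaller average with respect to $f_2\,dx$ than with respect to $f_1\,dx$.

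If $\kappa\ge0$, this gives $m_2<m_1$. By (6.2), $\limsup q_1<\lim q_2$ at infinity.

If $\kappa<0$, we claim that $L_2<L_1$. Otherwise $L_1=L_2=L<\infty$. Since $p_1\to\infty$ at $L$, inequality (6.1) gives $\kappa+a\hat G_1(L)\le0=\kappa+a\hat G_2(L)$. But $r\mapsto k(r/L)$ is strictly increasing on $(0,L)$, so $\hat G_1(L)>\hat G_2(L)$. This contradiction proves the claim. Hence $q_1$ is finite on an interval extending beyond $L_2$, whereas $q_2=\infty$ on $[L_2,\infty)$.

In both cases, compactness shows that $q_1\le\varrho^2q_2(\varrho\,\cdot)$ for all $\varrho$ sufficiently close to $1$. This contradicts $\varrho_*=1$. Therefore $\chi$ is constant and $f_1=f_2$. $\square$

## 7. Main theorem for all $a\le1$

**Theorem 7.1 (uniqueness, continuity, and the critical advection).**

1. For every $a\le1$ there is exactly one monotone profile $(\Omega,c_l)$ up to dilation. In particular, $\mathbf R_a$ has exactly one fixed point $f_a$ in $\mathbb D$, and the exponent $c_l(a)$ is well defined.
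2. The map $a\mapsto f_a$ is continuous from $(-\infty,1]$ to $L^1(\mathbb R)\cap L^\infty(\mathbb R)$, and $a\mapsto c_l(a)$ is continuous.
3. There is a number $a_c$ with $0.677<a_c\le64/(176-9\pi^2)$ such that
$$
c_l(a)>0\quad(a<a_c),\qquad c_l(a_c)=0,\qquad c_l(a)<0\quad(a_c<a\le1).
$$
The profile has compact support exactly when $a>a_c$. On $[a_c,1]$ the exponent decreases strictly from $0$ to $-1$.

*Proof.* **Item 1.** Existence follows from (H1) and (H2). Take two monotone profiles at the same $a$, labeled so that $\kappa_2\le\kappa_1$. Their shapes are convex by Proposition 2.4. They are equivalent in each of the following cases, which cover all possibilities.

- If $a<0$, use Proposition 3.3.
- If $0\le a\le\frac12$, then $\kappa_2>0\ge\kappa_*$, and Proposition 4.1 applies.
- If $a>\frac12$ and $\kappa_2>\kappa_*$, then $\kappa_2>0$ and $a<1$, and Proposition 4.1 applies again.
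- If $a>\frac12$ and $\kappa_2\le\kappa_*$, use Proposition 6.1.

By the remark after (2.5), the two profiles differ by a dilation. The normalization $f(0)=P(0)=1$ selects one shape in each equivalence class, so the fixed point is unique.

**Item 2.** The first step is the closed-graph argument of [7, Lemma C.3]. Let $a_n\to a$ and $f_n=f_{a_n}$. By (H1), a subsequence converges locally uniformly to some $f\in\mathbb D$. Since $0\le1-f_n\le\min(1,x^2)$, we have $c(f_n)\to c(f)>0$. Also $w_n\to w$ locally uniformly, with $0\le w_n\le Cx^2$.

Where $aw<1$, dominated convergence passes to the limit in (2.8). Elsewhere $f_n\le(1-a_nw_n)_+^{1/a_n}\to0$. Hence $\mathbf R_a(f)=f$, and $f=f_a$ by item 1. So the whole sequence converges. The convergence is uniform, because the functions are monotone and $f_a$ tends to zero at infinity.

By (2.7), $w(\infty)=1/(\kappa+a)\ge\frac65$. Choose $X$ with $w(X)>1.1$. For large $n$ we have $w_n\ge1.1$ on $[X,L_n)$, and there (2.3) gives
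$$
p_n-1\ge\frac{w_n-1}{1-a_nw_n}\ge c>0,
$$
with $c$ independent of $n$. The tails of $f_n$ are therefore uniformly integrable, and $f_n\to f_a$ in $L^1$. Consequently
$$
\kappa(a)=\frac{(1-a/3)\,c(f_a)}{2\,b(f_a)}-a
$$
is continuous. So is $c_l(a)$, by (2.4).

**Item 3.** We have $\kappa>0$ on $(-\infty,\frac12]$ and $\kappa(1)<0$. Let $a_c$ be the first zero of $\kappa$.

Suppose that $\kappa(a_2)\le0$ and $a_2<a_1\le1$. If $\kappa(a_1)\ge\kappa(a_2)$, then $f_{a_1}$ is a strict subsolution for $(a_2,\kappa(a_2))$, contrary to Proposition 6.1. Hence $\kappa$ is strictly decreasing on $[a_c,1]$. The assertions about $c_l$ and the support now follow from (2.4) and Lemma 2.3. The upper bound on $a_c$ is (H3).

For the lower bound we use the convex shape $f=(1+s)^{-4}$. The vorticity $-x/(\rho+x^2)$ has velocity $\arctan(x/\sqrt\rho)$. Differentiating three times in $\rho$ at $\rho=1$, we find
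$$
\hat G=\frac{1+\frac23s+\frac15s^2}{(1+s)^3},\qquad\hat Z=\frac{2s\big(\frac73+\frac{14}{15}s+\frac15s^2\big)}{(1+s)^4},\qquad p=\frac{8s}{1+s}.
$$
Therefore
$$
\begin{aligned}
&\frac{(1+s)^4}s\Big[(1-a)(1-\hat G)+\hat Z-ap\,\hat G\Big]\\
&\qquad=\Big(7-\frac{31}3a\Big)+\Big(7-\frac{157}{15}a\Big)s+\frac{21-27a}5s^2+(1-a)s^3.
\end{aligned}
$$
At $a=0.677$ the right side is at least $0.0043-0.086\,s+0.54\,s^2$. This quadratic has negative discriminant, so it is positive. Thus $f$ is a strict subsolution for $(0.677,\kappa)$ whenever $\kappa\le0$. Proposition 6.1 forces $\kappa(0.677)>0$, so $a_c>0.677$. $\square$

## 8. Discussion

**What the theorem proves.** The fixed points of [5] form one continuous curve over $a\le1$, and this curve contains every monotone profile. It passes through the explicit solutions at $a=0$ and $a=\frac12$. It crosses $c_l=0$ once, so the critical parameter obtained in [9] is unique. By the tail results of [5], the profile decays algebraically for $a<a_c$, has a Gaussian-type tail at $a_c$, and is compactly supported for $a>a_c$.

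**Consequences for the spectral and dynamical results.** The sets of fixed points over which [7, Propositions 2.7–2.8] range each consist of one point. The two endpoint lines of [7] are
$$
\operatorname{Re}\lambda=-1+\frac{c_l}2\qquad\text{and}\qquad\operatorname{Re}\lambda=-\frac{c_l+a}{2(1-a)},
$$
and they are now continuous functions of $a$ alone. Likewise, the exponent of the smooth-data blow-up constructed in [8] does not depend on a choice of fixed point. At $a=-1$, at most one of the exponents found numerically in [16] can belong to a monotone profile.

**What is not proved.** Theorem 7.1 settles the continuity assertion of [5, Conjecture 3.12], together with the uniqueness of the fixed point and the existence of $a_c$. It does not settle the conjectured monotone dependence of $f_a$ on $a$. We prove that $c_l$ is decreasing only on $[a_c,1]$.

The comparison principles concern the stationary equation and do not give dynamical stability. They also use $a\le1$ throughout, and so do not apply to the profiles near $a=\frac32$ constructed in [10].

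## Appendix A. The velocity of a step and of a parabolic cap

We prove Lemma 2.2 by superposing steps and caps. Cap decompositions are also used in [9].

For $f=\mathbf 1_{[0,1]}$, formula (2.1) gives $G=\frac2\pi\Gamma_0(s)$, where $\Gamma_0=\frac12+\frac{1-x^2}{2x}\lambda(x)$. Expanding,
$$
\Gamma_0(s)=1-\sum_{n\ge1}\frac{s^n}{4n^2-1}\quad(s\le1),\qquad\Gamma_0(s)=\sum_{n\ge1}\frac{s^{-n}}{4n^2-1}\quad(s\ge1).
$$
Put $j=-\Gamma_0'$. Then $j\ge\frac13\min(1,s^{-2})$, $j(0)=\frac13$, and $j$ has only a logarithmic singularity at $s=1$. A general shape is a superposition of steps, so
$$
G(x)=\frac2\pi\int_0^\infty r\,\Gamma_0(s/r^2)\,(-f'(r))\,dr.
$$
Since $-f'(r)=2rP(r)$, this proves item 1.

For $f=(1-s)_+$ we get $G=\frac4{3\pi}\Gamma_1(s)$, where $\Gamma_1(s)=3\int_0^1r^2\,\Gamma_0(s/r^2)\,dr$. Explicitly,
$$
\Gamma_1(s)=\sum_{n\ge0}\frac{3s^n}{(4n^2-1)(2n-3)}\quad(s\le1),\qquad\Gamma_1(s)=\sum_{n\ge1}\frac{3s^{-n}}{(4n^2-1)(2n+3)}\quad(s\ge1).
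$$
The second series follows by termwise integration. The first solves the same equation $3\Gamma_1-2s\Gamma_1'=3\Gamma_0$ and has the same value $\frac14$ at $s=1$. This equation also shows that $\Gamma_1\in C^1$.

Both series are convex, so $\Gamma_1$ is convex. Hence $\mathcal K\mathbf 1_{[0,r]}=-\frac{4r}{3\pi}\Gamma_1'(s/r^2)$ is nonincreasing, and item 2 follows by superposition.

Now let $f$ be convex. Then $f=\int(r^2-s)_+\,d\nu(r)$ with $\nu\ge0$, and
$$
G=\frac4{3\pi}\int r^3\,\Gamma_1(s/r^2)\,d\nu(r). \tag{A.1}
$$
So $Y$ is $C^1$ and concave in $s$, with $Y(0)=0$. This gives $Z\le2Y$ and $xZ'\le2Z$.

For $Z\le4G$ it suffices to show that $4\Gamma_1+2s\Gamma_1'\ge0$. On $[0,1]$,
$$
4\Gamma_1+2s\Gamma_1'\ge4-6s+\tfrac85s^2+\tfrac27s^3+\tfrac4{35}s^4,
$$
because the omitted terms are nonnegative. This convex polynomial vanishes at $s=1$ with negative slope, so it is nonnegative on $[0,1]$. On $[1,\infty)$,
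$$
s\,(4\Gamma_1+2s\Gamma_1')=\frac25-\sum_{n\ge3}\frac{6(n-2)\,s^{1-n}}{(4n^2-1)(2n+3)}.
$$
This function is increasing, and it is nonnegative at $s=1$ by the previous case.

Finally, $s\Gamma_1$ and $-s^2\Gamma_1'$ are bounded, and both tend to $\frac15$ at infinity. Also $\int_0^\infty x^2f=\frac2{15}\int r^5d\nu$. The limits in item 3 follow from (A.1), by dominated convergence when $m<\infty$ and by Fatou's lemma when $m=\infty$. $\square$
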